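\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\La}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\DeclareMathOperator{\st}{sc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[The optimal number of states in Christol's Theorem]{The optimal number of states in Christol's Theorem for rational digit systems}
\author{Claude}
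\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P/Q$ be a rational base over a finite field $\F_q$ of characteristic $p$, and let $m=\deg P$. The $P/Q$-digit expansion of a formal Laurent series is known to be automatic exactly when the series is algebraic. We study the largest number $\st(d,h)$ of states needed for a series of degree at most $d$ and height at most $h$. For $m=1$, which is the classical setting, we prove $\st(d,h)\sim(q^h-1)q^{(d-1)h}$ for $d\ge p$, $h\ge7$ and $(q,d)\ne(2,3)$. Thus Bridy's bound is asymptotically sharp in all these degrees. For $m\ge2$ we prove
\[
\log\st(d,h)=(md-m+1)h\log q+(1+o(1))\sqrt{h\log h}\qquad(h\to\infty).
\]
This holds for every base if $d$ is a power of $p$, and for every $d\ge p$ if the base satisfies an explicit determinant condition. The upper bounds hold without any restriction.
\end{abstract}

\maketitle

\section{Introduction}
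This paper concerns the size of the automata that generate digit expansions of algebraic Laurent series. Let $q$ be a power of a prime $p$, and let $P,Q\in\F_q[X]$ be nonzero coprime polynomials with $m=\deg P>\deg Q$. Loquias, Mkaouar, Scheicher and Thuswaldner~\cite{LMST} attached to each $\alpha\in\F_q((X^{-1}))$ a canonical expansion
\begin{equation}\label{eq:exp}
\alpha=\sum_{i\le i_0}\frac{s_i}{Q}\Big(\frac PQ\Big)^i\qquad(s_i\in\F_q[X],\ \deg s_i<m).
\end{equation}
Their main theorem \cite[Theorem~7.2]{LMST} says that the digit string is automatic if and only if $\alpha$ is algebraic over $\F_q(X)$. For the base $X$ this is Christol's Theorem~\cite{Ch,CKMR}. Scheicher and Sirvent~\cite{SS} had proved an analogue for $\beta$-expansions in Pisot and Salem bases, and Wang~\cite{Wang} has since treated all algebraic bases with additively closed algebraic digit sets. These results do not say how large the automaton is.

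For the base $X$ much more is known. Following an idea of Speyer~\cite{Sp}, Bridy~\cite{Br} showed that a series of degree $d$, height $h$ and genus $g$ needs at most $(1+o(1))q^{h+d+g-1}$ states, and hence at most $(1+o(1))q^{dh}$. Elementary approaches are due to Adamczewski and Yassawi~\cite{AY} and to Rowland, Stipulanti and Yassawi~\cite{RSY}, and a multivariate version to Adamczewski, Bostan and Caruso~\cite{ABC}. Bridy proved that his bound is sharp for $d=1$. For $d\ge2$, numerical evidence that $q^{dh}$ is asymptotically sharp is given in \cite[Section~2]{RSY}, but we know of no proof for any such $d$.

We give an upper bound for all rational bases and show that it is optimal. To be precise, let $\st(d,h)$ be the largest size of the minimal automaton of the digit string, taken over all series of degree at most $d$ and height at most $h$. For $m=1$ we prove in Theorem~\ref{main1} that
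\begin{equation}\label{eq:intro1}
\st(d,h)=(1+o(1))\,(q^h-1)\,q^{(d-1)h}\qquad(q+d+h\to\infty),
\end{equation}
provided that $d\ge p$, $h\ge7$ and $(q,d)\ne(2,3)$. In characteristic $2$ this covers every degree $d\ge2$, except that we lose a factor of about $2$ when $(q,d)=(2,3)$. For $m\ge2$ a new factor appears, which grows like Landau's function. Theorem~\ref{main2} states that
\begin{equation}\label{eq:intro2}
\log\st(d,h)=(md-m+1)\,h\log q+(1+o(1))\sqrt{h\log h}\qquad(h\to\infty).
\end{equation}
This is proved for every base when $d$ is a power of $p$, and for every $d\ge p$ when the base is \emph{ordinary} in the sense of Definition~\ref{def:ord}. We do not obtain \eqref{eq:intro1} and \eqref{eq:intro2} in all remaining cases; see Remark~\ref{rem:open}.

In Section~\ref{sec:2} we express the digits as residues of differentials. The upper bound in Section~\ref{sec:3} is then an adaptation of the method of Speyer and Bridy. The main work lies in the lower bounds, where one has to show that almost all conceivable states are actually reached. In Section~\ref{sec:4} we prove that, on a suitable curve, the transitions of the automaton include all translations by a large space of differentials. Section~\ref{sec:5} constructs such curves with the largest possible genus, using Abhyankar's unramified covers of the affine line~\cite{Ab}. The main theorems follow in Section~\ref{sec:6}. Finally, Section~\ref{sec:7} treats $m=1$ and $2\le d<p$. There we show that Bridy's bound is still sharp in its form involving the genus, that $\st(2,h)$ has order of magnitude $q^{2h}$, and that $\st(d,h)\ge q^{(d-1)h-o(h)}$.

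\section{Digit expansions and the Cartier operator}\label{sec:2}
Write $q=p^\nu$ and $\beta=P/Q$, and let $\Fb$ be an algebraic closure of $\F_q$. By \cite[Theorem~5.4]{LMST}, each $\alpha\in\F_q((X^{-1}))$ has a unique expansion \eqref{eq:exp} in which $\sum_{i\ge-k}(s_i/Q)\beta^{i+k}$ is a polynomial for every $k$. The other terms of $\alpha\beta^k$ have negative degree, so this polynomial is the polynomial part $\floor{\alpha\beta^k}$. Hence
\begin{equation}\label{eq:digit}
s_{-k-1}=Q\floor{\alpha\beta^{k+1}}-P\floor{\alpha\beta^k}\qquad(k\ge0).
\end{equation}

\begin{definition}[State complexity]
Let $\st(\alpha)$ be the number of distinct sequences $(s_{-(q^ek+N)-1})_{k\ge0}$ with $e\ge0$ and $0\le N<q^e$. If $\alpha\notin\F_q$ is algebraic, its \emph{degree} $d$ and \emph{height} $h$ are the degrees in $Y$ and in $X$ of its irreducible equation in $\F_q[X,Y]$, and its \emph{genus} $g$ is that of $\F_q(X,\alpha)$. We write $\st(d,h)$ for the maximum of $\st(\alpha)$ over all such $\alpha$ of degree at most $d$ and height at most $h$.
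\end{definition}

By Eilenberg's Theorem (see \cite[Section~2.1]{Br}), $\st(\alpha)$ is the number of states of the minimal automaton that reads $k$ in base $q$ from right to left, ignores leading zeros, and outputs $s_{-k-1}$. The height is the degree of the pole divisor of $\alpha$, and $g\le(d-1)(h-1)$ by \cite[Corollary~3.11.4]{St}.

All curves are smooth, projective and geometrically connected over $\F_q$. A \emph{place} is a closed point and a \emph{point} is an $\Fb$-point. For a divisor $E$ let $\Omega(E)$ be the space of differentials whose divisor is at least $-E$. If $E>0$ then $\dim\Omega(E)=g-1+\deg E$. So if $H$ is a sum of distinct places $v$ outside $E$, the residues identify $\Omega(E+H)/\Omega(E)$ with the direct sum of the residue fields $\F_v$.

The Cartier operator $\Ca$ (see \cite[Section~3]{Br}) is given in any local parameter $\tau$ by
\[
\Ca\Big(\sum_ic_i\tau^{i-1}d\tau\Big)=\sum_ic_{pi}^{1/p}\tau^{i-1}d\tau .
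\]
It satisfies $\Ca(f^p\omega)=f\,\Ca\omega$ and commutes with pull-back and trace in separable extensions. It takes $p$-th roots of residues and turns a pole of order $a$ into one of order at most $\lceil a/p\rceil$. A curve is \emph{ordinary} if $\Ca$ is bijective on $\Omega(0)$.

Given a nonconstant function $\beta$ on a curve, we always denote its pole divisor by $D$. We put $\Lambda=\Ca^\nu$ and
\[
\Lambda_{e,N}\,\omega=\Lambda^e(\beta^N\omega)\qquad(e\ge0,\ 0\le N<q^e).
\]
These $\F_q$-linear maps form a monoid, as $\Lambda_{e',N'}\Lambda_{e,N}=\Lambda_{e+e',N+q^eN'}$. Each is a product of maps $\omega\mapsto\Ca(\beta^j\omega)$ with $0\le j<p$. They preserve $\Omega(D)$ and $\Omega(D+H)$ for $H$ as above, and $\Lambda_{e,N}$ acts on the residue $c$ at $v$ by
\begin{equation}\label{eq:res}
c\mapsto(\beta(v)^Nc)^{q^{-e}}.
\end{equation}

Now let $\alpha$ be algebraic and let $C$ be the curve of $\F_q(X,\alpha)$. The embedding into $\F_q((X^{-1}))$ defines a place $\infty$ of degree one with local parameter $X^{-1}$. Put
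\[
\omega_j=\frac{X^j\alpha\,dX}{Q}\quad(0\le j<m),\qquad[\omega]=\big(\res_\infty(\beta^k\omega)\big)_{k\ge0}.
\]
We call the tuples $(\Lambda_{e,N}\,\omega_j)_{0\le j<m}$ the \emph{states} of $\alpha$.

\begin{lemma}\label{states}
The number $\st(\alpha)$ equals the number of distinct tuples $([\Lambda_{e,N}\,\omega_j])_{0\le j<m}$. If $\beta$ has a simple pole at $\infty$, then $\omega\mapsto[\omega]$ is injective on differentials with at most a simple pole at $\infty$.
\end{lemma}
\begin{proof}
Consider the linear maps
\[
\gamma\mapsto Q\floor{\beta\gamma}-P\floor{\gamma}\quad\text{and}\quad\gamma\mapsto\big(\res_\infty(X^j\gamma\,dX/Q)\big)_{0\le j<m}
\]
on $\F_q((X^{-1}))$. Each vanishes exactly when $\gamma=Qu+\delta$ with $u\in\F_q[X]$ and $\deg\delta<\deg Q-m$. By \eqref{eq:digit}, the digit $s_{-k-1}$ and the vector $(\res_\infty(\beta^k\omega_j))_j$ therefore determine each other. The first claim now follows from $\res_\infty(\beta^{q^ek+N}\omega)=\res_\infty(\beta^k\Lambda_{e,N}\,\omega)$. For the second, if $\omega\ne0$ then some $\beta^k\omega$ with $k\ge0$ has a simple pole at $\infty$.
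\end{proof}

\section{An upper bound for the number of states}\label{sec:3}
Let $\La(n)$ be Landau's function, the largest least common multiple of positive integers with sum at most $n$. It satisfies $\log\La(n)\sim\sqrt{n\log n}$ by \cite{La}.

\begin{theorem}\label{upper}
Let $\alpha$ have degree $d$, height $h\ge1$ and genus $g$, and put $n=h+2dm$. Let $\lambda=1$ if $m=1$ and $\lambda=\La(h)$ if $m\ge2$. Then, with an absolute constant $c$,
\[
\st(\alpha)\le\lambda\,(q^h-1)\,q^{m(g+dm-1)}+p\,q^g\exp\big(c\sqrt{n\log n}\big).
\]
Moreover, $g+dm-1\le(d-1)h+d(m-1)$.
\end{theorem}
\begin{proof}
The last assertion restates $g\le(d-1)(h-1)$. By Lemma~\ref{states} it suffices to count states. Let $H$ be the sum of those places which are poles of $\alpha$ but neither zeros nor poles of $\beta$. We have $\omega_j=\alpha\beta X^jdX/P$, and $X^jdX/P$ has at most simple poles above $X=\infty$. So at a point of multiplicity $\delta\ge1$ in $D$ the pole of $\omega_j$ has order at most $\delta+h+1$. Elsewhere its pole order is at most that of $\alpha$. It follows that
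\begin{equation}\label{eq:range}
\Lambda_{e,N}\,\omega_j\in\Omega(D+H)\qquad\text{for }h\le N\le q^e-h-2.
\end{equation}
Since $\dim\Omega(D)=g+dm-1$, at most $q^{m(g+dm-1)}$ of these states share the same residues along $H$.

The residues are determined by the polar part of $\beta^N\omega_0$ along $H$ and by the class of $e$ modulo the least common multiple of the degrees of the places in $H$. The polar parts lie in a space with at most $q^h$ elements, on which $\beta$ acts invertibly, so they take at most $q^h-1$ values. This leaves at most $\La(h)(q^h-1)$ possibilities. For $m=1$ there are at most $q^h-1$. This is clear if $\deg H<h$. If $\deg H=h$, all poles along $H$ are simple, and by \eqref{eq:res} the residue vector is either always or never zero.

Every other state has the form $(\Lambda^e(\beta^i\omega_j))_j$ or $(\beta\Lambda^e(\beta^i\omega_j))_j$, with $0\le i<h$ or $-h-1\le i<0$, respectively. The poles of $\beta^i\omega_j$ have order at most $n^2$ and lie on a reduced divisor $Z$ of degree at most $n$. Hence $\Lambda^e(\beta^i\omega_j)\in\Omega(Z)$ for $e\ge2\log_2n$. The nilpotent part of $\Lambda$ on $\Omega(Z)$ lies in $\Omega(0)$, so it is killed by $\Lambda^g$. On the bijective part of $\Omega(0)$ the order of $\Lambda$ is at most $q^g$, and on the residues it is at most $\La(n)$. So $\Lambda$ has order at most $p\,q^g\La(n)$ on the bijective part of $\Omega(Z)$. Altogether there are at most $(2h+1)(2\log_2n+1+g+p\,q^g\La(n))$ such states.
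\end{proof}

\section{Translations among the Cartier operators}\label{sec:4}
In this section $C$ is any curve and $\beta$ is a nonconstant separable function on it. We write $\Tr$ for the trace from $\Fb(C)$ to $\Fb(\beta)$. The first lemma shows that a single pole generates all of $\Omega(D)$. Arguments of this type are familiar from the theory of Cartier modules~\cite{BB}.

\begin{lemma}\label{generate}
Let $L\ge1$, and let $U$ be an $\Fb$-space of differentials which is stable under all $\Lambda_{e,N}$ with $L\mid e$. Put $U^\perp=\{f\in\Fb(C):\Tr(fu)=0\text{ for all }u\in U\}$.
\begin{enumerate}
\item The $\Fb(\beta)$-space $U^\perp$ is stable under $f\mapsto f^{q^L}$.
\item Suppose that $\beta$ is unramified over $b\in\Fb$, and that some $u\in U$ has a pole at exactly one point $x$ above $b$. Then $U^\perp=0$.
\item If $U^\perp=0$ and $C$ is ordinary, then $U\supseteq\Omega(D)$.
\end{enumerate}
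\end{lemma}
\begin{proof}
(i) For $f\in U^\perp$, $u\in U$ and $0\le N<q^L$ we have $\Lambda^L(\beta^N\Tr(f^{q^L}u))=\Tr(f\Lambda_{L,N}u)=0$. This forces $\Tr(f^{q^L}u)=0$.

(ii) Put $\tau=\beta-b$. Expansion at the points $y$ above $b$ embeds $\Fb(C)$ into $\prod_y\Fb((\tau))$. By (i), the $\Fb((\tau))$-span of $U^\perp$ is stable under raising all coordinates to the power $q^L$. Its reduced echelon basis is unique, hence fixed by this map, and so consists of constant vectors. If $U^\perp\ne0$, one of these vectors $(c_y)$ has $c_x\ne0$. It satisfies $\sum_yc_yu_y=0$, where $u_y$ is the expansion of $u$ at $y$. This is impossible, because only $u_x$ has a pole.

(iii) As $U^\perp=0$, the space $U$ contains a basis $(u_i)$ of all differentials over $\Fb(\beta)$. There is an effective divisor $Z$ with the following property: if the divisor of $\omega$ is at least $Z-D$ above a point of the $\beta$-line, then the coordinates of $\omega$ in this basis are regular at that point. Indeed, $Z$ is needed only above finitely many points. For $\omega\in\Omega(q^eD-Z)$ we apply this to $\omega$ at the finite points and to $\beta^{1-q^e}\omega$ at infinity. We find that the coordinates of $\omega$ are polynomials in $\beta$ of degree less than $q^e$. Hence
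\[
\Lambda^e\,\Omega(q^eD-Z)\subseteq U\qquad(L\mid e).
\]
It remains to see that the left side contains $\Omega(D)$ for large $e$.

Fix $i$ such that $p^i$ exceeds all multiplicities in $Z$. Then $\Ca^i$ is a surjective map of coherent sheaves $\mathrm{Fr}^i_*(\Omega^1_C(-Z))\to\Omega^1_C$. Serre's vanishing theorem, applied to its kernel, shows that $\Ca^i$ maps $\Omega(p^{i+j}D-Z)$ onto $\Omega(p^jD)$ for large $j$. Next, $\Ca$ maps $\Omega(pE)$ onto $\Omega(E)$ for every effective divisor $E$. Indeed, the polar parts of an element of $\Omega(E)$ have preimages bounded by $pE$ whose residues sum to zero. These are the polar parts of a differential, and $\Ca$ is surjective on $\Omega(0)$. So $\Ca^j$ maps $\Omega(p^jD)$ onto $\Omega(D)$.
\end{proof}

The next lemma is a commutator argument of the kind used in Kummer theory ({\it cf.}~\cite{Ri}).

\begin{lemma}\label{translate}
Let $W_0\subset W$ be finite dimensional $\F_q$-spaces with $W/W_0=F\oplus F'$, where $F=\F_{q^n}$, and let $\rho:W\to F$ be the projection. Let $G$ be a group of automorphisms of $W$ that preserves $W_0$, $F$ and $F'$, and acts on $F$ by multiplications. Assume the following.
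\begin{enumerate}
\item Some $\zeta\in G$ of order prime to $p$ acts trivially on $W_0$ and $F'$, and acts on $F$ by an element $\mu\ne1$ with $\F_p[\mu]=F$.
\item If $\eta\in W\otimes F$ is an eigenvector of $\zeta$ for $\mu$, then the span of $G\eta$ contains $W_0$.
\end{enumerate}
Then $1+\tau\rho\in G$ for every $\F_q$-linear map $\tau:F\to W_0$.
\end{lemma}
\begin{proof}
The eigenvalue $\mu$ is simple, and the Galois conjugates of $\rho\eta$ span $F\otimes F$. So $\tau\mapsto\tau\rho\eta$ is an injection from $\mathrm{Hom}_{\F_q}(F,W_0)$ to $W_0\otimes F$, and a bijection by counting. Let $\Xi$ be the image of the additive group $\{\tau:1+\tau\rho\in G\}$. We must show that $\Xi=W_0\otimes F$.

For $\gamma\in G$ write $\gamma\eta=c\eta+w$ with $c\in F^*$ and $w\in W_0\otimes F$. Conjugating $1+\tau\rho$ by $\gamma$ shows that $c^{-1}\gamma\,\Xi\subseteq\Xi$. For $\gamma=\zeta$ this says $\mu^{-1}\Xi\subseteq\Xi$. Thus $\Xi$ is an $F$-subspace, and it is stable under $G$.

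As $\zeta$ has order prime to $p$, it is trivial on $\ker\rho$. So $\gamma^{-1}\zeta^{-1}\gamma\zeta$ is trivial on $\ker\rho$ and on $W/W_0$, that is, it has the form $1+\tau\rho$. It sends $\eta$ to $\eta+(\mu-1)\gamma^{-1}w$. Hence $w\in\Xi$. We have shown that $G\eta\subseteq F\eta+\Xi$, and (ii) finishes the proof.
\end{proof}

For $n\ge7$, Zsigmondy's Theorem~\cite{Zs} gives a prime $\ell_n$ modulo which $p$ has order exactly $\nu n$. Then $\ell_n>n$. An element of $\Fb^*$ whose degree over $\F_q$ is not divisible by $n$ has order prime to $\ell_n$. An element $\mu\ne1$ of $\F_{q^n}^*$ whose order is a power of $\ell_n$ generates $\F_{q^n}$ over $\F_p$.

Let $H=v_1+\dots+v_r$ be a sum of distinct places at which $\beta$ is a unit, and put
\[
W=\Omega(D+H),\qquad W_0=\Omega(D).
\]
Let $S$ be the finite monoid of maps that the $\Lambda_{e,N}$ induce on $W$, and let $\eps\in S$ be an idempotent of minimal rank. Then $\eps S\eps$ acts on $\eps W$ as a group. By \eqref{eq:res} all elements of $S$ are bijective on $W/W_0$. So $\eps$ is the identity there, and $\eps W/\eps W_0=W/W_0$. If all $\Lambda_{e,N}$ are bijective on $W_0$, then $\eps=1$.

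\begin{proposition}\label{orbit}
Let $C$ be ordinary and $n=\deg v_1\ge7$. Assume the following.
\begin{enumerate}
\item The function $\beta$ is unramified over $\beta(v_1)$, the order of $\beta(v_1)$ is divisible by $\ell_n$, and $n\nmid\deg v_i$ for $i\ge2$.
\item Some $\sigma\in\eps S\eps$ multiplies the residue at each $v_i$ by $\beta(v_i)$, and has no eigenvalue on $W_0$ whose degree over $\F_q$ is divisible by $n$.
\end{enumerate}
If the residues at $v_1$ of the entries of $\mathbf w\in W^m$ are linearly independent over $\F_q$, then $S\mathbf w\supseteq\eps\mathbf w+(\eps W_0)^m$.
\end{proposition}
\begin{proof}
We apply Lemma~\ref{translate} to $\eps W_0\subset\eps W$ with $F=\F_{v_1}$. Let $G$ consist of the elements of $\eps S\eps$ that act on all residues by multiplications. The $\ell_n$-primary part $\zeta$ of $\sigma\in G$ satisfies the first hypothesis of that lemma.

The eigenvector $\eta$ is a differential defined over $F$. Outside $D$ it has exactly one pole, at a point of $v_1$. Let $L$ be a common multiple of the degrees of the $v_i$. For $L\mid e$ the operator $\Lambda_{e,N}$ is $F$-linear, and $\eps\Lambda_{e,N}\eps\in G$. By Lemma~\ref{generate}, the span of the $\Lambda_{e,N}\eta$ with $L\mid e$ contains $W_0$. Applying $\eps$ and using $\eps\eta=\eta$, we see that the span of $G\eta$ contains $\eps W_0$.

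Thus $G$ contains all maps $1+\tau\rho$. Since the entries of $\rho(\eps\mathbf w)$ are linearly independent, $\tau$ can take arbitrary values in $\eps W_0$ on them.
\end{proof}

The places $v_i$ will be supplied by a standard character sum estimate.

\begin{lemma}\label{primitive}
Let $\gamma$ be a function of degree $\delta$ on a curve of genus $g$, and assume that its divisor is not divisible by any integer greater than $1$. If $n\ge g$ and $n$ is large in terms of $q$ and $\delta$, then there are at least $q^{n/2}$ points $x$ over $\F_{q^n}$ such that $\gamma(x)$ generates $\F_{q^n}^*$.
\end{lemma}
\begin{proof}
By Weil's bounds (see~\cite{Pe}), $\gamma$ is a unit at $q^n+O((g+\delta)q^{n/2})$ points over $\F_{q^n}$, and the sum of $\chi(\gamma(x))$ over these points is $O((g+\delta)q^{n/2})$ for every nontrivial character $\chi$ of $\F_{q^n}^*$. Let $M=q^n-1$ have $w$ distinct prime factors. The usual expansion of the indicator function of the generators into characters gives
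\[
\frac{\varphi(M)}{M}\Big(q^n+O\big((g+\delta)2^wq^{n/2}\big)\Big)
\]
points as required. Both $2^w$ and $M/\varphi(M)$ are $M^{o(1)}$.
\end{proof}

\section{A family of ordinary curves}\label{sec:5}
We now construct curves of genus $(d-1)(h-1)$ to which Proposition~\ref{orbit} applies. As in the work of Miller~\cite{Mi}, sparse equations make the Cartier operator computable. Here it is important that one side of the equation remains arbitrary.

Let $t=\psi(z)=\psi_1(z)/\psi_2(z)$ be a separable rational function over $\F_q$, in lowest terms, with $d=\deg\psi_1>\deg\psi_2$. Put
\[
\Theta=\Big\langle\frac{z^j}{\psi_2\psi'}:0\le j\le d-2\Big\rangle,\qquad u^*=\frac{z^{d-1}}{\psi_2\psi'}.
\]
Then $\Theta\,dt$ is the space of differentials on the $z$-line whose poles are bounded by those of $t$. Every function $u$ of $z$ is uniquely of the form $u=\sum_{i=0}^{p-1}(u)_i^p\,t^i$. Since $(u)_i\,dt=\Ca(t^{p-1-i}u\,dt)$, we have $(u)_i\in\Theta$ for $u\in\Theta$.

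\begin{definition}[Triangular map]
We call $\psi$ \emph{triangular} if it is unramified over all finite values of $t$, and $\Theta\otimes\Fb$ has a basis $y_1,\dots,y_{d-1}$ such that the $(y_j)_0$ also form a basis and
\[
(y_j)_i\in\langle(y_1)_0,\dots,(y_{j-1})_0\rangle\qquad(i\ge1).
\]
\end{definition}

\begin{lemma}\label{maps}
For every $d\ge p$ there is a triangular map $\psi$ of degree $d$ with $\psi(1)\ne\infty$. If $q>2$ or $d\ge4$, it can be chosen with $\psi(z_1)\notin\{\psi(1),\infty\}$ for some $z_1\in\F_q$. If $d>1$ is a power of $p$, then $z+z^d$ is triangular.
\end{lemma}
\begin{proof}
Write $d=pb+a$ with $0<a<p$ if $p\nmid d$. If $p\mid d$, put $b=d/p$ and $a=-1$. For any polynomial $f$ of degree $b$, the map $\psi=z^{-a}+f(z)^p$ has degree $d$, and it is unramified over finite values because $\psi'=-az^{-a-1}$. The space $\Theta$ is spanned by $z,\dots,z^{d-1}$ if $a>0$, and by $1,\dots,z^{d-2}$ if $a=-1$. Given $j$, choose $0\le l<p$ with $p\mid j+al$. From $z^{-al}=(t-f^p)^l$ we get
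\begin{equation}\label{eq:mono}
(z^j)_i=\binom li z^{(j+al)/p}(-f)^{l-i}.
\end{equation}
So $(z^j)_0$ has degree $(j+al)/p+bl$, and the other $(z^j)_i$ have smaller degree. The degrees of the $(z^j)_0$ are distinct for $z^j\in\Theta$. For $a>0$ they equal $(j+dl)/p$, and hence determine $j$ modulo $d$. For $a=-1$ they equal $j'+bl$, where $j=pj'+l$ and $0\le j'<b$. Ordering the monomials by these degrees shows that $\psi$ is triangular.

If $q>2$, take $z_1\notin\{0,1\}$. Then $f(z_1)-f(1)$ takes at least two values as $f$ varies, so we can arrange $\psi(z_1)\ne\psi(1)$. If $q=2$ and $d\ge4$ is even, take $f=z^b+z$ and $z_1=0$.

If $q=2$ and $d=2b+1\ge5$, we use $\psi=z+(z^b+z+1)^{-2}$ instead, with $z_1=0$. As $\psi'=1$, it is unramified over finite values. For $\lambda\in\Fb$ and $0\ne u\in\Theta\otimes\Fb$ we have
\[
\big((u)_0+\lambda(u)_1\big)\,dt=(t+\lambda^2)\,\Ca\Big(\frac{u\,dt}{t+\lambda^2}\Big)\ne0,
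\]
because the argument of $\Ca$ is a nonzero differential on the line with only simple poles. So $u\mapsto(u)_0$ is bijective and the linear map $(u)_0\mapsto(u)_1$ is nilpotent. Hence $\psi$ is triangular.
\end{proof}

For the rest of this section let $\psi$ be triangular; for $d=1$ we take $\psi=z$. Let $\beta\in\F_q(X)$ be separable of degree $m'\le m$, with a pole at infinity. Let $B\in\F_q[X]$ be squarefree of degree $h$, with no root that is a zero or pole of $\beta$. Let $\phi\in\F_q(X)$ have the divisor $(B)_0$ of zeros of $B$ as its pole divisor. We consider the curve
\begin{equation}\label{eq:curve}
C:\quad\psi(z)=\phi(X)\ (=t)
\end{equation}
in $\mathbb P^1\times\mathbb P^1$. Over each value of $t$ one of $\psi$ and $\phi$ is unramified. So $C$ is smooth, and having bidegree $(h,d)$, it is connected of genus $g=(d-1)(h-1)$. The map $X$ is unramified except over the roots of $B$. We keep the notation $W_0=\Omega(D)$ on $C$. On the $X$-line we write $V_0=\Omega(D)$ and $V=\Omega(D+(B)_0)$.

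\begin{lemma}\label{basis}
\begin{enumerate}
\item We have $W_0=\Theta V\oplus u^*V_0$. The trace to the $X$-line maps $W_0$ onto $V_0$ with kernel $\Theta V$.
\item Let $\Phi\in\Fb(X)$. If $\omega\mapsto\Ca(\Phi\omega)$ is injective on an $\Fb$-space $V'$ of differentials on the $X$-line, then it is injective on $\Theta V'$.
\item The curve $C$ is ordinary.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $u\in\Theta$ and $\omega\in V$. Where $t$ is finite, $u$ is regular and $X$ is unramified. Where $t=\infty$, both factors of $u\omega=(u\,dt/t)(t\omega/dt)$ are regular. Hence $u\omega\in W_0$. The same argument with $t^2$ in place of $t$ shows that $u^*V_0\subseteq W_0$. The functions $z^j/(\psi_2\psi')$ with $0\le j<d$ are independent over $\Fb(X)$. So $\Theta V\oplus u^*V_0$ has dimension $(d-1)(h+m'-1)+m'-1=g+dm'-1$, which is that of $W_0$. By Euler's formula for the polynomial $\psi_1(Y)-t\psi_2(Y)$, the elements of $\Theta$ have trace zero and the trace of $u^*$ is a nonzero constant.

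(ii) For $\xi_j\in V'$ we have
\[
\Ca\Big(\Phi\sum_jy_j\xi_j\Big)=\sum_{j}\sum_{i=0}^{p-1}(y_j)_i\,\Ca(\Phi t^i\xi_j).
\]
If $J$ is the largest index with $\xi_J\ne0$, then the coefficient of $(y_J)_0$ is $\Ca(\Phi\xi_J)\ne0$.

(iii) As in (i), the holomorphic differentials form the space $\Theta V'$, where $V'=\Omega((B)_0)$ on the $X$-line. Considering residues shows that $\Ca$ is injective on $V'$. Now apply (ii).
\end{proof}

\begin{definition}[Ordinary base]\label{def:ord}
The base $\beta=P/Q$ is \emph{ordinary} if $\omega\mapsto\Ca(\beta^j\omega)$ is injective on $V_0$ for $0\le j<p$. Explicitly, for each such $j$ the matrix $(c_{pk-l})_{1\le k,l<m}$ is invertible, where $P^jQ^{p-1-j}=\sum c_iX^i$.
\end{definition}

Every base with $m=1$ is ordinary. An ordinary base has only simple poles, since otherwise $V_0\otimes\Fb$ contains a nonzero exact differential. In particular it is separable. For $p=2$ we have $\Ca(\beta\omega)=\beta\,\Ca(\omega/\beta)$, so a base is ordinary if and only if $P$ and $Q$ are squarefree and $\deg Q=m-1$.

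\begin{lemma}\label{spectrum}
\begin{enumerate}
\item Let $\beta$ be an ordinary base. Then all $\Lambda_{e,N}$ are bijective on $W_0$. Every eigenvalue of $T=\Lambda_{1,0}^{-1}\Lambda_{1,1}$ on $W_0$ equals $\beta(w)$ for a root $w$ of $B$, or has degree less than $m$ over $\F_q$.
\item Let $d=p^\kappa$, and let $\psi=z+z^d$ if $d>1$. There is $L\ge1$ such that for $L\mid e$ the map $\Lambda_{e,N}$ has corank at most $dm$ on $W_0$, and each of its eigenvalues equals $\pm\beta(w)^N$ for a root $w$ of $B$, or has degree less than $m$ over $\F_q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $0\le j<p$ the map $\omega\mapsto\Ca(\beta^j\omega)$ is injective on $V_0$ and on the residues at the roots of $B$. So it is injective on $V$, and on $W_0$ by Lemma~\ref{basis}.

The map $T$ is characterized by $\Ca(\beta\omega-T\omega)=0$, and this identity persists on $W_0\otimes\Fb$. If $\lambda$ is an eigenvalue, then $\omega\mapsto\Ca((\beta-\lambda)\omega)$ is therefore not injective on $W_0\otimes\Fb$. By Lemma~\ref{basis} it kills some nonzero $\omega\in V\otimes\Fb$. If $\omega$ has a pole at a root $w$ of $B$, then $\lambda=\beta(w)$. Otherwise $\lambda$ is an eigenvalue of $\Lambda_{1,0}^{-1}\Lambda_{1,1}$ on $V_0$, which has dimension $m-1$.

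(ii) Here $W_0=V\oplus zV\oplus\dots\oplus z^{d-2}V\oplus z^{d-1}V_0$. If $d>1$, then $z=t-z^d$ gives
\[
\Ca^\kappa(z^j\omega)=\sum_{i\le j}\binom ji(-z)^i\,\Ca^\kappa(t^{j-i}\omega)
\]
for differentials $\omega$ on the $X$-line. So for $\kappa\mid e$ the map $\Lambda_{e,N}$ is block triangular, and its diagonal blocks are $\pm\Lambda_{e,N}$ on $V$ or $V_0$. For $d=1$ this holds for all $e$. If $e$ is also divisible by the degrees of the irreducible factors of $B$, then $\Lambda_{e,N}$ acts on $V/V_0$ as multiplication by $\beta^N$. As $\dim V_0<m$, the claims follow.
\end{proof}

When $\beta$ has a multiple pole at infinity, different states can give the same digits. The following lemma limits this loss.

\begin{lemma}\label{kernel}
In the situation of Lemma~\ref{spectrum}\,(ii), let $\infty$ be a place of degree one above $X=\infty$. Let $A\in\F_q[X]$ be coprime to $B$, and let $H$ be a sum of distinct places above roots of $A$. Assume that $\beta$ maps the roots of $AB$ injectively to finite values that are not critical values of $\beta\in\F_q(X)$. If $\omega\in\Omega(D+H)$ and $[\omega]=0$, then $\omega\in V_0$.
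\end{lemma}
\begin{proof}
Put $f=\omega/d\beta$. Since $\omega/\beta$ is regular at $\infty$, we have $\res_\infty(\beta^k\omega)=0$ for all integers $k$. So the trace of $f$ from $\Fb((X^{-1}))$ to $\Fb((\beta^{-1}))$ is zero. This is a relation $\sum_i\sigma_i(f)=0$, where the $\sigma_i$ are embeddings of $\Fb(C)$ into a separable closure of $\Fb(\beta)$ and the $\sigma_i(X)$ are pairwise distinct. After applying an automorphism, we may prescribe one of them, say $\sigma_0$, arbitrarily.

Let $x$ be a point of $C$ above a root $w$ of $AB$, and put $\tau=\beta-\beta(w)$. Embed the separable closure into that of $\Fb((\tau))$, and let $\sigma_0$ induce the point $x$. As $\beta(w)$ is not a critical value, the other $\sigma_i$ induce points whose $X$-coordinates differ from $w$, and hence are not roots of $AB$. At these points $\tau$ is a local parameter and $\omega$ is regular. Therefore $\sigma_0(f)\in\Fb[[\tau]]$.

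If $A(w)=0$, this shows that $\omega$ is regular at $x$. If $B(w)=0$, then $X$ is totally ramified at $x$, so $\sigma_0(z)$ has degree $d$ over $\Fb((\tau))$. Hence $f\in\Fb(X)$, and $f$ is regular at $w$. Thus $\omega\in V_0$.
\end{proof}

\section{The optimal form of Christol's Theorem for $P/Q$-digit systems}\label{sec:6}
We can now prove the main results. For $m=1$ a linear change of variable allows us to assume $\beta=X$.

\begin{theorem}\label{main1}
Let $m=1$, $d\ge p$, $h\ge7$ and $(q,d)\ne(2,3)$. Then there is a series $\alpha$ of degree $d$ and height $h$ with
\[
\st(\alpha)\ge(q^h-1)\,q^{(d-1)h}.
\]
Consequently, $\st(d,h)\sim(q^h-1)\,q^{(d-1)h}$ as $q+d+h\to\infty$ in this range. For $(q,d)=(2,3)$ and $h\ge8$ we have $\st(3,h)\ge(2^{h-1}-1)\,4^h$.
\end{theorem}
\begin{proof}
Let $B$ be a product of monic irreducible polynomials of degrees $3$ and $h-3$. Let $A$ be the minimal polynomial of a generator $\theta$ of $\F_{q^h}^*$.

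Assume first that $q>2$ or $d\ge4$. Take $\psi$ and $z_1$ from Lemma~\ref{maps}, and let $C$ be the curve \eqref{eq:curve} with
\[
\phi=\psi(1)+\big(\psi(z_1)-\psi(1)\big)\frac AB .
\]
The rational point $(X,z)=(\infty,z_1)$ is unramified over the $X$-line, so it embeds $\F_q(C)$ into $\F_q((X^{-1}))$. The series $\alpha=1/(z-1)$ has degree $d$. Its pole divisor is the place $v_1$ of the point $(\theta,1)$, so its height is $h$.

We use Proposition~\ref{orbit} with $H=v_1$. The curve is ordinary by Lemma~\ref{basis}, and condition (i) is clear. By Lemma~\ref{spectrum}\,(i) we have $\eps=1$, and $\sigma=\Lambda_{1,0}^{-1}\Lambda_{1,1}$ satisfies condition (ii), since its eigenvalues on $W_0$ have degree $3$ or $h-3$. The differential $\omega_0=\alpha\,dX$ has a simple pole at $v_1$. By \eqref{eq:res}, the states in \eqref{eq:range} realize all $q^h-1$ nonzero residues at $v_1$. Hence every element of $W\setminus W_0$ is a state. Now $\dim W_0=g+d-1=(d-1)h$, and Lemma~\ref{states} gives the lower bound.

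For $(q,d)=(2,2)$ take $\psi=z+z^2$ and $\phi=A'/B$. Here $A'$ is coprime to $B$, has degree less than $h$, and is chosen so that $\phi(\theta)$ has trace $0$ over $\F_2$. This is possible because at least $2^{h-1}$ polynomials satisfy the trace condition, while at most $2^{h-3}+8$ are not coprime to $B$. Then $X=\infty$ splits in $C$, and there are two places of degree $h$ above $A$. Let $v_1$ be one of them. As $g=h-1$, the Riemann--Roch Theorem gives a function $\alpha$ with pole divisor $v_1$. It does not lie in $\F_2(X)$, and we conclude as before.

For $(q,d)=(2,3)$ let $A$ be primitive of degree $h-1$ instead. Take $\phi=\psi(1)+A/B$, the point $(\infty,1)$, and $\alpha=1/(z-1)$. The same argument gives $2^{h-1}-1$ cosets of $W_0$.

The asymptotic formula follows from Theorem~\ref{upper}. Indeed, the ratio of its second term to $(q^h-1)q^{(d-1)h}$ is at most $2q^{2-d-h}\exp(c\sqrt{n\log n})$ with $n=h+2d$.
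\end{proof}

\begin{remark}\label{rem:bridy}
For $\alpha=\sum_{k\ge0}a_kX^{-k}$ and $\beta=X$ our digits are $s_{-k-1}=a_{k+1}$, whereas \cite{Br,RSY} consider the sequence $(a_k)_{k\ge0}$. Its $q$-kernel consists of the sequences $[\Lambda_{e,N}\,\omega_0]$ with $N\le q^e-2$ and the sequences $[\Lambda^e(\omega_0/X)]$, up to sign. All states used in the lower bound are of the first kind, and those of the second kind are covered by the error term in the proof of Theorem~\ref{upper}. So \eqref{eq:intro1} also holds in the convention of \cite{Br,RSY}. It confirms that $q^{dh}$ is asymptotically sharp as $q$ or $h$ grows. If only $d$ grows, the correct constant in front of $q^{dh}$ is $1-q^{-h}$.
\end{remark}

\begin{example}
Let $z\in X^{-1}\F_2[[X^{-1}]]$ be the solution of
\[
z^4+z^2+z=1+\frac{X^7+X+1}{(X^3+X+1)(X^4+X+1)}.
\]
Then $\alpha=1/(z+1)$ has degree $4$ and height $7$, and every automaton for its coefficients has at least $2^{28}-2^{21}$ states.
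\end{example}

\begin{theorem}\label{main2}
Let $P/Q$ be a base with $m\ge2$. Assume that $d$ is a power of $p$ (possibly $d=1$), or that $d\ge p$ and the base is ordinary. Then
\[
\log\st(d,h)=(md-m+1)\,h\log q+(1+o(1))\sqrt{h\log h}\qquad(h\to\infty).
\]
\end{theorem}
\begin{proof}
The upper bound follows from Theorem~\ref{upper}. For the lower bound, write $P/Q=\tilde\beta^{p^a}$ with $\tilde\beta$ separable. Since $\res_\infty((P/Q)^k\omega)=\res_\infty(\tilde\beta^k\Ca^a\omega)^{p^a}$, Lemma~\ref{states} remains true if we replace $\beta$ by $\tilde\beta$ and $\omega_j$ by $\Ca^a\omega_j$. We make this replacement, which changes nothing for an ordinary base.

Write $\beta=c\gamma^f$, where $c\in\F_q^*$, $f\ge1$, and the divisor of $\gamma\in\F_q(X)$ is not divisible by any integer greater than $1$. By Lemma~\ref{primitive}, for each $n\ge n_0$ there is $\theta_n\in\F_{q^n}$ such that $\gamma(\theta_n)$ generates $\F_{q^n}^*$. The order $o_n$ of $\beta(\theta_n)^{q-1}$ satisfies
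\begin{equation}\label{eq:order}
o_n\ \Big|\ \frac{q^n-1}{q-1},\qquad o_n\ge\frac{q^n-1}{f(q-1)}.
\end{equation}
Enlarging $n_0$, we may assume for $n\ge n_0$ that $n>\max(m,6)$, that $\ell_n\mid o_n$, and that $\beta(\theta_n)$ has degree $n$ over $\F_q$ and is not a critical value of $\beta$. Let $A_n$ be the minimal polynomial of $\theta_n$.

Let $h_2,\dots,h_r$ be the primes in $(n_0+1,y]$, where $y$ is the largest integer for which $R=h-1-(h_2+\dots+h_r)\ge2y$. Then $R\le3y+2$. Let $h_1$ be the largest prime not exceeding $R$, so that $h_1>y$. The prime number theorem gives
\begin{equation}\label{eq:primes}
y\sim\sqrt{h\log h},\qquad r=o(y),\qquad\sum_ih_i=h-o(y),\qquad\sum_i\log h_i\sim y.
\end{equation}
Choose $b\in\{n_0,n_0+1\}$ with $h_1\nmid h-b$, and put $A=A_{h_1}\cdots A_{h_r}$ and $B=A_bA_{h-b}$. For large $h$ these factors have distinct degrees, so $\beta$ is injective on the roots of $AB$.

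If $d$ is a power of $p$, take $\psi$ as in Lemma~\ref{spectrum}\,(ii). Otherwise take it from Lemma~\ref{maps}. Let $C$ be the curve \eqref{eq:curve} with $\phi=\psi(1)+A/B$, let $\infty$ be the point $(\infty,1)$, and let $\alpha=1/(z-1)$. Then $\alpha$ has degree $d$ and height $h$. Apart from $\infty$ it has only simple poles, at the places $v_i$ of the points $(\theta_{h_i},1)$. Put $H=v_1+\dots+v_r$. The differentials $\omega_j$ have simple poles along $H$, and their other poles lie on $D$. So there is a constant $c_1$, depending on $\alpha$, such that the state belonging to $(e,N)$ lies in $W^m$ whenever $N\le q^e-c_1$.

By \eqref{eq:res}, the residues of this state at the point $(\theta_{h_i},1)$ are
\begin{equation}\label{eq:tuple}
\Big(\big(c_i'\,\beta(\theta_{h_i})^N\theta_{h_i}^{j/p^a}\big)^{q^{-e}}\Big)_{0\le j<m}
\end{equation}
with constants $c_i'\ne0$. They are linearly independent over $\F_q$, because $h_i>m$. Since $m\ge2$, the quotient of the first two entries determines $e$ modulo $h_i$, and then \eqref{eq:tuple} determines $N$ modulo $o_{h_i}$. The numbers $o_{h_i}$ are pairwise coprime by \eqref{eq:order}. Hence the states meet at least $\prod_ih_io_{h_i}$ classes modulo $W_0^m$. By \eqref{eq:order} and \eqref{eq:primes},
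\begin{equation}\label{eq:classes}
\log\prod_ih_io_{h_i}\ge h\log q+(1-o(1))\sqrt{h\log h}.
\end{equation}

Condition (i) of Proposition~\ref{orbit} holds with $n=h_1$ by construction. We check condition (ii) with Lemma~\ref{spectrum}, noting that $h_1$ divides neither $b$ nor $h-b$. For an ordinary base, $\eps=1$ and we take $\sigma=\Lambda_{1,0}^{-1}\Lambda_{1,1}$. If $d$ is a power of $p$, take $L$ as in Lemma~\ref{spectrum}\,(ii) and divisible by all $h_i$. Then $\eps=\eps^L$ is induced by some $\Lambda_{e,N}$ with $L\mid e$, and we take $\sigma=\eps\Lambda_{L,1}\eps$. In both cases $\dim\eps W_0\ge g-dm$.

Thus each of the classes counted in \eqref{eq:classes} contains at least $q^{m(g-dm)}$ states. By Lemma~\ref{states} for an ordinary base, and by Lemma~\ref{kernel} otherwise, at most $q^{m(m-1)}$ states in $W^m$ give the same tuple of sequences. Since $g=(d-1)(h-1)$, the theorem follows.
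\end{proof}

\section{Degrees below the characteristic}\label{sec:7}
Let $\beta=X$ and $2\le d<p$. The maps of Lemma~\ref{maps} are not available in these degrees, so we exchange the roles of the two variables. For $h_0=pb+a$ with $b\ge1$ and $0<a<p$, consider
\begin{equation}\label{eq:swap}
C:\quad X^{-a}+X^{pb}=\frac1{z^d-1}\ (=t).
\end{equation}
As for \eqref{eq:curve}, this curve is smooth of genus $g=(d-1)(h_0-1)$. The map $X$ is ramified only where $t\in\{0,-1\}$, hence over at most $2h_0$ values. We let $\infty$ be the point $(X,z)=(\infty,1)$.

\begin{lemma}\label{swap}
All $\Lambda_{e,N}$ are bijective on $W_0=\Omega(D)$. In particular, $C$ is ordinary.
\end{lemma}
\begin{proof}
Let $V$ be the space of differentials on the $z$-line with at most simple poles at the $d$-th roots of unity and no other poles. For $\xi\in V$, the function $\xi/(dt/t)$ is regular where $t=\infty$. Moreover, $X^i\,dt/t$ is regular at $X=0$ and has at most a simple pole at $X=\infty$ for $1\le i\le h_0$. Comparing dimensions gives $W_0=\bigoplus_{i=1}^{h_0}X^iV$. For $0\le j<p$ and $\xi_i\in V$,
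\[
\Ca\Big(X^j\sum_iX^i\xi_i\Big)=\sum_i\sum_{k=0}^{p-1}(X^{i+j})_k\,\Ca(t^k\xi_i).
\]
By \eqref{eq:mono}, applied to the variable $X$, the $(X^{i+j})_k$ lie in the span of $X,\dots,X^{h_0}$. The $(X^{i+j})_0$ have distinct degrees for $1\le i\le h_0$, and $(X^{i+j})_k$ has smaller degree than $(X^{i+j})_0$ for $k\ge1$. If the $\xi_i$ are not all zero, the leading coefficient in $X$ is therefore some $\pm\Ca\xi_i\ne0$.
\end{proof}

\begin{theorem}\label{small}
Let $m=1$ and $2\le d<p$, and let $h$ be large in terms of $q$ and $d$.
\begin{enumerate}
\item Let $g=(d-1)(h_0-1)\le h-d$, where $h_0>p$ is prime to $p$. Then there is a series $\alpha$ of degree $d$, height $h$ and genus $g$ with $\st(\alpha)\ge(q^h-1)\,q^{g+d-1}$. In particular, $\st(2,h)\ge(q^h-1)\,q^{h-2}$.
\item We have $\st(d,h)\ge q^{(d-1)h-O(h^{2/3})}$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) By Lemma~\ref{primitive}, the curve \eqref{eq:swap} has a place $v_1$ of degree $h$ such that $X(v_1)$ generates $\F_{q^h}^*$ and is not a branch value of $X$. As $h>g$, there is a function $\alpha$ with pole divisor $v_1$. It has a pole at only one point of an unramified fibre of $X$, so it generates $\F_q(C)$ over $\F_q(X)$. Since $\dim W_0=g+d-1<h$, condition (ii) of Proposition~\ref{orbit} holds for $\sigma=\Lambda_{1,0}^{-1}\Lambda_{1,1}$. We conclude as in Theorem~\ref{main1}. For $d=2$ choose $h_0\in\{h-1,h-2\}$.

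(ii) Let $h_0$ be the largest integer prime to $p$ with $h_0\le h-dh^{2/3}$. Consider the degrees of the irreducible factors of the characteristic polynomial of $T=\Lambda_{1,0}^{-1}\Lambda_{1,1}$ on $W_0$. The primes dividing at least one of them have sum less than $dh$. So some prime $n\in[h^{1/2},h^{2/3}]$ divides none of them. Let $A$ be a primitive polynomial of degree $n$ whose roots are not branch values of $X$, and put
\[
\alpha=\frac1{(z-1)A(X)}=\frac{t\,(1+z+\dots+z^{d-1})}{A(X)}.
\]
This series has degree $d$ and height at most $h_0+dn\le h$. Its poles outside $X=0,\infty$ form the divisor $H$ of zeros of $A(X)$.

Let $W^*$ consist of the elements of $\Omega(D+H)$ that have the same residues along $H$ as $u\,\omega_0$ for some $u\in\F_q[X]$. Then $W^*/W_0$ is identified with $F=\F_q[X]/(A)$. Choose $L$ divisible by the degrees of the places in $H$ and such that $d\mid q^L-1$. The $\Lambda_{e,N}$ with $L\mid e$ induce a group $G$ on $W^*$, which acts on $F$ by multiplications. It contains $\Lambda_{L,0}^{-1}\Lambda_{L,1}$, which equals $T$ on $W_0$ and multiplies by $X$ on $F$. The $\ell_n$-primary part $\zeta$ of this element satisfies the first hypothesis of Lemma~\ref{translate}, with $F'=0$.

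Outside $D$, the eigenvector $\eta$ has poles only above one root $\theta$ of $A$, with residues proportional to $1+z+\dots+z^{d-1}$. Let $U$ be the $\Fb$-span of $G\eta$, and suppose that $U^\perp\ne0$. Choose a nonzero $f=\sum_{j<d}f_j(X)z^j\in U^\perp$ with as few terms as possible, normalized so that $f_i=1$ for some $i$. By Lemma~\ref{generate}\,(i), the function $f^{q^L}-z^{i(q^L-1)}f$ lies in $U^\perp$. It has fewer terms, so it vanishes. Hence $f/z^i$ is constant and $z^i\in U^\perp$. But $\Tr(z^i\eta)$ has a nonzero residue at $\theta$, because exactly one of $i,\dots,i+d-1$ is divisible by $d$, and $p\nmid d$. So $U^\perp=0$, and Lemma~\ref{generate}\,(iii) gives the second hypothesis of Lemma~\ref{translate}.

A state as in \eqref{eq:range} with $L\mid e$ lies in $W^*\setminus W_0$. Its orbit under $G$ contains a full coset of $W_0$, so $\st(\alpha)\ge q^{(d-1)h_0}$.
\end{proof}

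\begin{remark}\label{rem:open}
For $m=1$ and $p\le3$, our results show that $\st(d,h)$ has order of magnitude $q^{dh}$ for every $d\ge2$. We have not determined the asymptotic constant when $(q,d)=(2,3)$, or when $d=2$ and $p$ is odd. For $m=1$ and $3\le d<p$, the growth rate of $\log_q\st(d,h)$ in $h$ is only shown to lie between $d-1$ and $d$. What is missing there is a curve like \eqref{eq:swap} with a function of degree about $h_0$ whose poles have $X$-coordinates of nearly maximal order. For $m\ge2$ and $d$ not a power of $p$, formula \eqref{eq:intro2} remains open if $d<p$ or if the base is not ordinary.
\end{remark}

\end{document}
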